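\documentclass[pre,aps,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\begin{document}
\title{Size and lifetime of coherent clusters of tracers around an eddy in a random current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Advection of passive tracers by a point vortex and a uniform current of random speed is studied analytically. Budyansky, Uleysky and Prants found numerically that this flow carries coherent clusters of tracers for finite times. We prove that, under band-limited Gaussian noise of any strength, a coherent cluster exists for every observation time $T$ and has area of order $1/\ln T$. Inside it, material loops do not filament and separations grow at most linearly. The order is optimal, because all the fluid that stays near the eddy has area of the same order. For noise that is slow compared with its variance $\sigma^2$ we obtain exact laws. The trapped area is almost surely asymptotic to $A_*/(2\sigma^2\ln T)$, where $A_*\approx0.731$ is the area inside the Szeg\H{o} curve. It is fixed by the strongest gust of the current and has Gumbel fluctuations. Lifetimes of small clusters are exponentially distributed with an explicit rate. The probability that an incoming tracer stays longer than $t$ decays as an explicit constant times $1/(t\ln^2t)$.
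\end{abstract}
\keywords{Chaotic advection, coherent clusters, adiabatic invariants, extreme values}
\maketitle

\section{Introduction}

An oceanic eddy can hold a body of water for many rotation periods although the surrounding current fluctuates irregularly. In a periodic flow this is explained by KAM tori, which tracers cannot cross. A random flow need not have any permanent barrier. One then asks how much fluid remains coherent for a given time, and how it is finally lost.

We treat these questions in the kinematic model of the current-eddy interaction of Budyansky, Uleysky and Prants \cite{BUP}. With $z=x+iy$, its stream function and advection equation are
\begin{equation}
\Psi=\ln|z|+U(t)x,\qquad \dot z=i\left(\frac1{\bar z}+U(t)\right).
\label{flow}
\end{equation}
The speed $U=\varepsilon+\xi F(t)$ has a steady part $\varepsilon>0$ and a random part with variance $\sigma^2$ and highest frequency $\Omega$. The flow preserves area. Since $d\Psi/dt=\dot Ux$ and $|d|z|/dt|\le|U|$ along trajectories, no tracer reaches the vortex or infinity in finite time.

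The main finding of \cite{BUP} is that some patches of tracers move compactly in spite of the noise. They were located numerically with a Poincar\'e map made from a finite piece of one realization, a method developed further in \cite{MUBP,MK}. The method gives no law for the size of the stable regions at long times. It was also observed in \cite{BUP} that noise makes the tail of the exit times heavier, but the tail was not determined.

Long-lived cores around point vortices are known from simulations of several vortex systems \cite{BBPV,KZ,BP}. For periodic background flows there are rigorous KAM and Aubry--Mather results near a vortex \cite{OOT,MO}. For bounded analytic aperiodic forcing, averaging and Nekhoroshev theory give exponentially long lower bounds on stability times \cite{N84,GZ,WM}. These bounds do not say when escape occurs. In maps with uncorrelated noise, islands empty exponentially, possibly after an algebraic transient \cite{RMG,AE}. Exponential mixing has recently been proved for two regularized vortices driven by Brownian motions \cite{Shi}.

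Two earlier ideas guide our analysis. First, a slowly pulsating separatrix mixes the region it sweeps and spares the region that always stays inside it \cite{EE,KW}. Second, slow noise can release a particle from a well through one large quasi-static excursion \cite{HJ}. The competition of this mechanism with gradual diffusion was studied by formal averaging and simulation in \cite{RJM}. To obtain an exact law one must control the accumulated effect of exponentially many gusts that almost release a tracer. This is the main technical step below.

Fix any $R>0$ and call the disc $|z|<R$ the mixing zone. Let $S(T)$ be the area of the set of initial positions whose trajectories stay in the zone for $0\le t\le T$. For all parameters we prove that $S(T)$ is almost surely of order $1/\ln T$, and that a cluster with area of this order is coherent (Theorem~\ref{th1}). If $\Omega/\sigma^2$ is below an absolute constant, we prove (Theorems~\ref{th2} and~\ref{th3})
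\[
S(T)\sim\frac{A_*}{2\sigma^2\ln T},\qquad
\text{Prob}(\text{exit time}>t)\sim\frac{A_*}{4R\sigma^2\,\EE|U|}\,\frac1{t\ln^2t}.
\]

\section{Geometry of transport for a single realization of the current}

This section is deterministic. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change from line to line, and $\asymp$ means equality up to such factors. For any $u>0$, Eq.~(\ref{flow}) is invariant under
\[
z\to uz,\qquad t\to u^2t,\qquad U\to U/u .
\]
We call this passing to \emph{units of $u$}. The equation is also invariant under $(z,U)\to(-z,-U)$.

\subsection{Steady current: action and angle near the separatrix}

For a constant speed $U=v$ the streamlines are the curves $|W|=q$, where $W=ze^{vz}$. The Lambert series $z=\sum_{n\ge1}(-nv)^{n-1}W^n/n!$ maps the disc $|evW|<1$ conformally onto the interior of the separatrix loop. This loop is a rescaled Szeg\H{o} curve. Inside it $|vz|\le1$, so $q/e\le|z|\le eq$.

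Put $s=(evq)^2$ and $b_n=n^ne^{-n}/n!$. Stirling's bounds give $e^{-2}\le nb_n^2\le1/2\pi$. By the area formula for a conformal map, the area inside a closed streamline and the period of rotation are
\begin{equation}
\mathcal A=\pi e^2q^2\sum_{n\ge1}\frac{b_n^2}{n}s^{n-1},\qquad
P=q\,\partial_q\mathcal A=2\pi e^2q^2\sum_{n\ge1}b_n^2s^{n-1}.
\label{area}
\end{equation}
The separatrix, $s=1$, encloses the area $A_*/v^2$, where
\begin{equation}
A_*=\pi\sum_{n\ge1}\frac{n^{2n-1}e^{-2n}}{(n!)^2}\approx0.731 .
\end{equation}

Let $I=\mathcal A/2\pi$ be the action and $\theta$ the conjugate angle, with $\theta=0$ on the positive $x$ axis. The steady Hamiltonian is $H_0(I,v)=\ln q$, and $\partial_IH_0=2\pi/P$. For a variable speed the motion in these coordinates has the Hamiltonian
\begin{equation}
H=H_0(I,U)+\dot U\,G(I,\theta,U),\qquad
G=-\frac P{2\pi}\int_0^\theta\bigl(x-\langle x\rangle\bigr)\,d\theta ,
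\label{ham}
\end{equation}
where $\langle\cdot\rangle$ is the mean over $\theta$.

To check this, differentiate $\ln|z|+vx=H_0(I,v)$ in $v$ at fixed $z$. This gives $x=(2\pi/P)\partial_vI+\partial_vH_0$. The area inside a curve of constant $I$ does not depend on $v$, so $\langle\partial_vI\rangle=0$ and $\partial_vI=-G_\theta$. The field $(\partial_vI,\partial_v\theta)$ is divergence free, and $\partial_v\theta=0$ at $\theta=0$. Hence $\partial_v\theta=G_I$.

Put $I_*=A_*/2\pi$. The streamline $I=I_*$ meets the separatrix when $|v|=1$. We need to know how its domain of analyticity shrinks in this limit.

\begin{lemma}\label{l1}
Let $v_0$ be real, $|v_0|=1-\delta$, $0<\delta\le1$, and $L=\ln(e/\delta)$. The functions $x,y,H_0,P,G$ of $(I,\theta,v)$ are holomorphic for
\[
|I-I_*|<c\delta/L,\qquad |v-v_0|<c\delta/L,\qquad |\mathrm{Im}\,\theta|<c/L .
\]
There $|x|,|y|,|H_0|\le C$ and $|P|,|G|\le CL$.
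\end{lemma}

\begin{proof}
The symmetry $(z,v,\theta)\to(-z,-v,\theta+\pi)$ lets us assume $v_0\ge0$. Let $q_0,s_0,P_0$ correspond to $(I_*,v_0)$ and put $\kappa=1-s_0$. By (\ref{area}), $q_0\asymp1$ and
\[
A_*(1-v_0^2)=\pi\sum_n \frac{b_n^2}{n}(1-s_0^n)\asymp\kappa\ln(e/\kappa).
\]
Together with the series for $P$, this gives
\begin{equation}
\kappa\asymp\delta/L,\qquad P_0\asymp L,\qquad v_0^2P_0\le\sum_n s_0^n/n=\ln(1/\kappa).
\label{kap}
\end{equation}

Take a small absolute constant $\mu$, and complex $q,v$ with $|q-q_0|,|v-v_0|\le\mu\kappa$. Then $|s-s_0|\le C\mu\kappa\le\kappa/2$. The series (\ref{area}) give
\[
|P-P_0|\le C\mu,\qquad |\partial_v\mathcal A|\le CL,\qquad \partial_q\mathcal A=(1+O(\mu))P_0/q_0 .
\]
By Rouch\'e's theorem, $\mathcal A(q,v)=2\pi I$ has a unique holomorphic solution $q(I,v)$ in this disc when $|I-I_*|,|v-v_0|<c\mu\kappa$.

Next we continue the orbits. Let $\hat z(t)$ be the real orbit for $(q_0,v_0)$ that starts on the positive axis. Its polar coordinates obey $\dot\varphi=r^{-2}+v_0r^{-1}\cos\varphi\ge(r^{-2}-v_0^2)/2$. The angle gains $\pi$ in half a period, so (\ref{kap}) gives
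\begin{equation}
\exp\int_0^{P_0/2}|\hat z|^{-2}dt\le e^{2\pi}\kappa^{-1/2}.
\label{gron}
\end{equation}
The same holds on $[-P_0/2,0]$.

Treat $z$ and its conjugate $z^*$ as independent unknowns, with $\dot z=i(1/z^*+v)$ and $\dot z^*=-i(1/z+v)$. Their common initial value is the root of $ze^{vz}=q$ near $\hat z(0)$. Since $1+v_0\hat z(0)\ge1$, it is holomorphic and lies within $C\mu\kappa$ of $\hat z(0)$.

Let $D=\max(|z-\hat z|,|z^*-\overline{\hat z}|)$. As long as $D\le c/L$, it grows at a rate at most $(|\hat z|^{-2}+C/L)D+\mu\kappa$. Gronwall's inequality and (\ref{gron}) give
\[
D\le C\mu\kappa^{1/2}L\le C\mu/L,\qquad |t|\le P_0/2 .
\]
For small $\mu$ the condition $D\le c/L$ therefore holds on the whole segment.

Thus $z$ and $z^*$ stay in a fixed compact subset of $\mathbb C\setminus\{0\}$. By Cauchy's existence theorem they extend, holomorphic and bounded, to a complex neighborhood of the segment whose width is independent of $\delta$ and $\mu$. For small $\mu$, the time $t=\theta P/2\pi$ lies in this neighborhood whenever $\theta$ is within $c/L$ of $[-\pi,\pi]$. Periodicity in $\theta$ extends from real $(q,v)$ by the identity theorem. The bound on $G$ follows from (\ref{ham}).
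\end{proof}

\subsection{Averaging over the fast rotation}

The next lemma is a version of Neishtadt's exponential averaging \cite{N84}. We prove it because the dependence on all three analyticity widths is needed.

\begin{lemma}\label{l2}
Let $h(I,t)$ and $f(I,\theta,t)$ be real on real arguments, $2\pi$-periodic in $\theta$, and holomorphic for $|I-I_*|<\alpha$, $|\mathrm{Im}\,\theta|<\beta$, $|t-t_0|<d$, where $\alpha,\beta\le1$. Suppose $|h_I|\ge w$ and $|f|\le\eta$. Let $m\ge1$ be an integer with
\begin{equation}
Km\le\min(wd,\;w\alpha\beta/\eta),
\label{steps}
\end{equation}
where $K$ is a large absolute constant. Then there are time-dependent exact canonical maps $g_0,\dots,g_{m-1}$ with the following properties on the domain of halved widths. For $j\le m$, the substitution $(I,\theta)=g_0\circ\dots\circ g_{j-1}(J,\psi)$ satisfies $|I-J|\le\alpha/10m$ and $|\theta-\psi|\le\beta/10m$. It transforms $h+f$ into $h_j(J,t)+f_j(J,\psi,t)$, with
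\[
|h_j-h|\le2\eta,\qquad |f_j|\le2^{-j}\eta .
\]
The maps $g_j^{\pm1}$ change the action by at most $2^{-j}$.
\end{lemma}

\begin{proof}
Put $l_j=1/[8(j+1)^2]$, $\lambda_0=1$ and $\lambda_{j+1}=\lambda_j-2l_j$, so that $\lambda_j>1/2$. Let $\mathcal D_j$ be the domain with widths $\lambda_j\alpha$, $\lambda_j\beta$ and $(1-j/2m)d$. Start from $h_0=h$, $f_0=f$. Assume inductively that $|f_j|\le\eta_j=2^{-j}\eta$ and $|\partial_Ih_j|\ge\lambda_jw$ on $\mathcal D_j$. Define
\[
\tilde f=f_j-\langle f_j\rangle,\qquad \chi=\frac1{\partial_Ih_j}\int_0^\theta\tilde f\,d\theta .
\]
Then $|\chi|\le C\eta_j/w$ and $|\chi_\theta|\le4\eta_j/w\le2^{-j}$.

Reduce $\lambda_j$ by $l_j$. On this intermediate domain Cauchy's estimates give $|\chi_\theta|\le\alpha\vartheta_j$ and $|\chi_I|\le\beta\vartheta_j$, where $\vartheta_j=C2^{-j}/(Kml_j)$. We have $\vartheta_j/l_j\le C/K$ and $\sum_j\vartheta_j\le C/Km$. Hence the flow $g^r$ of the Hamiltonian $\chi$ at frozen $t$ maps $\mathcal D_{j+1}$ into the intermediate domain for $|r|\le1$. The maps $g_j=g^1$ obey the stated displacement bounds.

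The new Hamiltonian is $(h_j+f_j)\circ g^1-\int_0^1\chi_t\circ g^r\,dr$. Since $d(h_j\circ g^r)/dr=-\tilde f\circ g^r$, it is the sum of $h_{j+1}=h_j+\langle f_j\rangle$ and
\[
f_{j+1}=(f_j\circ g^1-f_j)-\int_0^1(\tilde f\circ g^r-\tilde f)\,dr-\int_0^1\chi_t\circ g^r\,dr .
\]
For large $K$, Cauchy's estimates on $\mathcal D_{j+1}$ give
\[
|f_{j+1}|\le C\eta_j\left(\frac{\vartheta_j}{l_j}+\frac m{wd}\right)\le\frac{\eta_j}2,\qquad
|\partial_I\langle f_j\rangle|\le\frac{\eta_j}{l_j\alpha}\le2l_jw .
\]
This completes the induction.
\end{proof}

The recursion contains only $h$ and $f$. It does not involve $t_0$, the widths or $m$. By induction and uniqueness of the flows, constructions made around different times agree on their common real domain. We may therefore speak of \emph{the coordinates of order $j$} along a whole time interval.

\subsection{Coherence of the vortex core}

We call a tracer starting at $z_0$ \emph{coherent up to time $T$} if, for $0\le t\le T$,
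\begin{equation}
\tfrac12|z_0|\le|z(t)|\le2|z_0|,\qquad
\left\|\frac{\partial z(t)}{\partial z_0}\right\|\le C_*\left(1+\frac t{|z_0|^2}\right),
\label{coh}
\end{equation}
and it lies on a smooth material loop around the vortex, no arc of which changes its length by more than a factor of two. Here $\partial z(t)/\partial z_0$ is the real Jacobian matrix, and $C_*$ is an absolute constant fixed by the next proof.

\begin{proposition}\label{p1}
There is an absolute $c_2>0$ with the following property. If $U$ is holomorphic and $|U|\le B$ within complex distance $d$ of $[0,T]$, then every tracer with
\[
0<|z_0|^2\le c_2\min\left(B^{-2},\;\frac d{\ln(2+T/d)}\right)
\]
is coherent up to time $T$.
\end{proposition}

\begin{proof}
Use units of $u=\sqrt{2I_*}/|z_0|$. Then $|U|\le C\sqrt{c_2}$. The width becomes $k=du^2\ge2I_*\ln(2+T/d)/c_2$, and the horizon becomes $T'=kT/d\le k\exp(c_2k/2I_*)$. Within distance $k/2$ of $[0,T']$ we have $|\dot U|\le C/k$.

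Apply Lemma~\ref{l1} with $v_0=0$. Lemma~\ref{l2} then applies to (\ref{ham}) around every time, with absolute $\alpha,\beta,w$, with $\eta=C/k$, and with $m=\lfloor ck\rfloor$. Here $c$ does not depend on $c_2$. Taking $c_2$ small makes both $1/m$ and $\zeta=2^{-m}(1+T')^2$ as small as we wish.

By Cauchy's estimates, for $|J-I_*|\le\alpha/4$ the map $(J,\psi)\mapsto z$ of order $m$ differs from $\sqrt{2J}e^{i\psi}$ by $O(\sqrt{c_2}+1/m)$ in the $C^1$ norm. The action $J$ of the tracer thus starts close to $I_*$. It changes by at most $C\zeta$, which proves the first part of (\ref{coh}).

The variational equation in $(J,\psi)$ has the matrix
\[
\begin{pmatrix}0&0\\ \partial_J^2h_m&0\end{pmatrix}+O(2^{-m}),\qquad |\partial_J^2h_m|\le C .
\]
Let $\mathsf M(t)$ be its fundamental matrix, and $\mathsf N(t)$ that of the first term alone. The latter is a shear of norm at most $C(1+t)$ which fixes $\partial_\psi$. For any vector $\mathbf e$, Duhamel's formula gives
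\[
\sup_{[0,t]}|\mathsf M\mathbf e-\mathsf N\mathbf e|\le C\zeta\sup_{[0,t]}|\mathsf M\mathbf e| .
\]
Hence $\|\mathsf M(t)\|\le C(1+t)$ and $\mathsf M\partial_\psi=\partial_\psi+O(\zeta)$. The first bound completes (\ref{coh}). The second controls the arcs of the material loop on which $J$ is initially constant.
\end{proof}

\subsection{Retention of fluid during strong gusts}

Proposition~\ref{p1} concerns tracers far inside the separatrix. We now let the separatrix come very close to a material loop, many times. For a speed $u>0$ assume that
\begin{equation}
U\text{ is holomorphic and }|U|\le100u\text{ within complex distance }2/\Omega\text{ of }[0,T].
\label{H}
\end{equation}
Put $\nu=u^2/\Omega$. For integers $0\le k\le\Omega T$ define the margins
\[
\delta_k=1-u^{-1}\max\{|U(t)|:\ k-1\le\Omega t\le k+2\}.
\]

\begin{proposition}\label{p2}
There are absolute $c_1,c_3>0$ with the following property. Suppose that (\ref{H}) holds, that all $\delta_k\ge\delta_*>0$, and that
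\begin{equation}
\sum_k\exp\bigl(-c_1\nu\delta_k^{2/3}\bigr)\le c_3\delta_*^2 .
\label{sum}
\end{equation}
Then a material loop enclosing the area $A_*/u^2$ stays in $|z|\le C/u$ for $0\le t\le T$. In particular, $S(T)\ge A_*/u^2$ if $u>C/R$.
\end{proposition}

\begin{proof}
Use units of $u$. The time interval splits into windows $[k\nu,(k+1)\nu]$, the last of which is truncated. Take $t_0$ in window $k$, and put $\delta=1-|U(t_0)|\ge\delta_k$ and $L=\ln(e/\delta)$.

By (\ref{H}), $|\ddot U|\le C/\nu^2$ for complex $|t-t_0|\le\nu$. At the two real points $t_0\pm\nu\sqrt\delta$ we have $|U|\le1$. Taylor's formula at these points gives $\nu\sqrt\delta\,|\dot U(t_0)|\le C\delta$. Consequently
\[
|\dot U(t)|\le C\sqrt\delta/\nu\qquad\text{for complex }|t-t_0|\le\nu\sqrt\delta .
\]
Thus a gust that almost reaches the critical speed must be changing slowly.

On the disc of radius $d=c\nu\sqrt\delta/L$ about $t_0$, the speed stays in the domain of Lemma~\ref{l1} with $v_0=U(t_0)$. Lemma~\ref{l2} applies to (\ref{ham}) with
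\[
\alpha=c\delta/L,\qquad \beta=w=c/L,\qquad \eta=CL\sqrt\delta/\nu .
\]
The right side of (\ref{steps}) is at least $c\nu\sqrt\delta/L^4\ge c\nu\delta^{2/3}$. Hence coordinates of every order up to $m_k=\lfloor c_1\nu\delta_k^{2/3}/\ln2\rfloor$ exist throughout window $k$, for a suitable absolute $c_1$. They cover an annulus $|J-I_*|<c\delta_*^2$, because $\delta/L\ge\delta^2$. For small $c_3$, condition (\ref{sum}) ensures $m_k\ge1$.

Follow a tracer in the coordinates of order $m_k$ during window $k$. There
\[
|\dot J|\le C2^{-m_k}\eta/\beta\le C2^{-m_k}/\nu ,
\]
so $J$ changes by at most $C2^{-m_k}$. At the common endpoint of two windows both orders are available. Passing from one to the other changes $J$ by at most $2\cdot2^{-\min(m_k,m_{k+1})}$.

The total change of $J$ is therefore at most $C\sum_k2^{-m_k}\le Cc_3\delta_*^2$. For small $c_3$, a tracer starting with $J=I_*$ never leaves the annulus, and so $|z|\le C$ at all times. The initial loop $J=I_*$ encloses exactly the area $A_*$, since the maps $g_j$ are exact. The fluid inside a material loop remains inside it.
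\end{proof}

\subsection{Flushing of the mixing zone by one gust}

\begin{proposition}\label{p3}
Let $u$ be large enough, depending on $R$ and $\Omega$. Suppose that (\ref{H}) holds, and that $|U(t_*)|=u$ and $|\dot U(t_*)|\le1/u$ for some $t_*\in[1,T-1]$. Then
\[
S(T)\le A_*u^{-2}\bigl(1+u^{-5/2}\bigr).
\]
\end{proposition}

\begin{proof}
Constants here may depend on $R$ and $\Omega$. Use units of $u$, count time from $t_*$, and assume by symmetry that $U(0)=1$. The zone has radius $Ru$, and
\[
|U(t)-1|\le Cu^{-4}(1+t^2),\qquad |t|\le u^2 .
\]
Put $t_1=u^{1/5}$ and $\gamma=u^{-3}$. We have $U\ge3/4$ for $|t|\le t_1+4Ru$.

Suppose that $|z|\ge2$ at some moment of $[0,t_1]$. In this region $\dot y\ge1/4$ and $d|z|^2/dt=2Uy$. If $y\ge0$, the tracer stays in the region and leaves the zone within time $4Ru$. If $y\le0$, the same happens backward in time. Therefore a tracer counted in $S(T)$ has $|z|<2$ throughout $[0,t_1]$.

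Write $W=ze^z=e^{E+i\phi}$, with $\phi=\arg z+y$. The separatrix of the unit current has $E=-1$, and
\[
\dot E+i\dot\phi=i|1+1/z|^2+i(U-1)(1+1/z).
\]
Suppose that at $t=0$ such a tracer is outside the separatrix loop and has $|E+1|>2\gamma$. Outside the loop $|z|\ge e^{-2}$, and on $[0,t_1]$ we have $|U-1|\le Cu^{-18/5}$. Hence $E$ changes by at most $Cu^{-17/5}<\gamma$. The tracer stays outside the loop with $|E+1|>\gamma$.

The function $eW+1$ has a double zero at $z=-1$. Thus
\[
|1+1/z|^2\ge c|eW+1|\ge c(\gamma+|\sin\phi|).
\]
In particular, $|U-1|\le\frac12|1+1/z|$, and so $\dot\phi\ge c(\gamma+|\sin\phi|)$. The phase $\phi$ gains $2\pi$ in a time $O(\ln u)$. Since $|y|<2$, the angle $\arg z$ gains more than $4\pi$ by time $t_1$.

This is impossible. Outside the loop the negative axis is the ray $x<-1$, on which $\dot y=|1+1/z|+U-1>0$. The ray can therefore be crossed only clockwise.

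At time $t_*$ the trapped fluid thus lies inside the loop or in the set $\{|z|<2,\ |E+1|\le2\gamma\}$. The only critical point of $E$ is a nondegenerate saddle, so this set has area $O(\gamma\ln(1/\gamma))=o(u^{-5/2})$.
\end{proof}

\section{Extremes of the current in a noisy environment}

\subsection{Model of the noise}

From now on $U$ is a stationary Gaussian process with mean $\varepsilon>0$, variance $\sigma^2>0$ and spectrum in $[-\Omega,\Omega]$. Its correlation coefficient is assumed to satisfy $\rho(t)=O(|t|^{-\gamma_0})$ for some $\gamma_0>0$. We write $\bar\omega=\sqrt{-\rho''(0)}\in(0,\Omega]$ for the root-mean-square frequency. The $k$th derivative of $U$ has variance at most $\sigma^2\Omega^{2k}$, so realizations are entire functions.

In \cite{BUP}, $F$ is a normalized sum of $N+1$ harmonics with random phases and frequencies filling $[\omega_b,\omega_e]$. Its Gaussian limit $N\to\infty$ belongs to our class, with
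\[
\sigma^2=\xi^2/2,\qquad \Omega=\omega_e,\qquad \rho(t)=\frac{\sin\omega_et-\sin\omega_bt}{(\omega_e-\omega_b)t}.
\]
At fixed $N$ the sum is quasiperiodic, so the limit is needed to represent noise over unbounded times. Proposition~\ref{p1} does apply to every finite sum, with $B=\varepsilon+\xi\sqrt{N+1}\cosh\omega_ed$.

In the remaining sections, unnumbered constants $c,C$ and the $O$ symbols may depend on $R$ and on the law of $U$. The time $T$ is large.

\subsection{Statistics of gusts}

Let $M_T^-\le M_T\le M_T^+$ be the maxima of $|U|$ on $\mathcal I=[\sqrt T,T-\sqrt T]$, on $[0,T]$ and on $[-1/\Omega,T+2/\Omega]$, respectively. Put
\[
p(u)=\exp\bigl[-(u-\varepsilon)_+^2/2\sigma^2\bigr].
\]
We use two classical facts \cite{LLR}. Rice's formula for the mean number of upcrossings gives, on any interval of length $l$,
\begin{equation}
\PP(\max|U|\ge u)\le(1+l\bar\omega/\pi)\,p(u).
\label{rice}
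\end{equation}
Also, a stationary Gaussian process with $0<\bar\omega<\infty$ and $\rho(t)\ln t\to0$ obeys the following law (Theorem 8.2.5 of \cite{LLR}):
\begin{equation}
\frac{\bar\omega T}{2\pi}p(u)\to\lambda\quad\Longrightarrow\quad\PP\Bigl(\max_{[0,T]}U\le u\Bigr)\to e^{-\lambda}.
\label{llr}
\end{equation}
Because $\varepsilon>0$, Rice's formula shows that excursions below $-u$ are negligible in this limit. So (\ref{llr}) holds for $M_T$ as well.

All levels considered below lie in the range
\begin{equation}
\sigma\sqrt{\ln T}\le u\le2\sigma\sqrt{\ln T}.
\label{range}
\end{equation}

\begin{lemma}\label{l3}
(a) Fix $d>0$. Outside an event of probability $O(T^{-2})$, we have $|U|\le10\sigma e^{\Omega d}\sqrt{\ln T}$ within complex distance $d$ of $[0,T+1]$.

(b) There is $\gamma_1>0$ such that, in the range (\ref{range}),
\[
\PP(M_T^-\le u)\le\frac C{Tp(u)}+CT^{-\gamma_1}.
\]
\end{lemma}

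\begin{proof}
(a) The spectral representation gives $\EE|U(t)-\varepsilon|^2\le\Sigma^2=\sigma^2e^{2\Omega d+2}$ for $|\mathrm{Im}\,t|\le d+1/\Omega$. The function $\exp(|U-\varepsilon|^2/4\Sigma^2)$ is subharmonic and has expectation at most $\sqrt2$ in this strip. By the mean value inequality on discs of radius $1/\Omega$, its supremum over the stated region has expectation $O(T)$. The supremum thus exceeds $T^3$ with probability $O(T^{-2})$. Finally, $e\sqrt{12}<10$.

(b) Put $h=(u-\varepsilon)/\sigma$, so that $h^2\asymp\ln T$. Let $\Theta$ be the time spent above $u$ during $\mathcal I$. Then $\EE\Theta\asymp Tp(u)/h$. The assumptions on $\rho$ imply $1-\rho(t)\ge c\min(t^2,1)$.

The covariance of the indicators of $U(0)>u$ and $U(t)>u$ is at most
\[
\PP\bigl(U(0)+U(t)>2u\bigr)\le Ch^{-1}p(u)\exp[-ch^2\min(t^2,1)].
\]
For small $\gamma>0$, the integral of this bound over $0\le t\le T^\gamma$ is $O(p(u)/h^2)$. For $t>T^\gamma$ we use the exact expression for the covariance,
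\[
\int_0^{\rho(t)}\frac{e^{-h^2/(1+r)}}{2\pi\sqrt{1-r^2}}\,dr\le CT^{-\gamma\gamma_0}p(u)^2 .
\]
Chebyshev's inequality gives $\PP(\Theta=0)\le C/(Tp(u))+Ch^2T^{-\gamma\gamma_0}$.
\end{proof}

Part (a) with $d=2/\Omega$ shows that, outside an event of probability $O(T^{-2})$, condition (\ref{H}) holds for all $u\ge\sigma\sqrt{\ln T}$.

\section{Size and lifetime of the clusters}

\subsection{Comparison with the strongest gust}

It is convenient to measure the trapped area by
\[
V_T=\sqrt{A_*/S(T)},
\]
the speed of a steady current whose separatrix encloses that area. Define the absolute constant $c_0=c_1/2$.

\begin{lemma}\label{l4}
Uniformly in the range (\ref{range}),
\begin{equation}
\PP\bigl(V_T<u-u^{-3/2},\ M_T^-\ge u\bigr)=O(T^{-2}).
\label{A}
\end{equation}
If $\Omega\le c_0\sigma^2$, then also
\begin{equation}
\PP\bigl(V_T>u,\ M_T^+\le u-u^{-3/2}\bigr)\le CTp(u)\,e^{-u^{1/4}}+O(T^{-2}).
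\label{B}
\end{equation}
\end{lemma}

\begin{proof}
Discard the exceptional event of Lemma~\ref{l3}(a) with $d=2/\Omega$.

Suppose $M_T^-\ge u$. Let $t_*$ maximize $|U(t)|-T^{-1/4}\mathrm{dist}(t,\mathcal I)$ on $[0,T]$, and put $u'=|U(t_*)|$. Then $u\le u'\le C\sqrt{\ln T}$ and $\mathrm{dist}(t_*,\mathcal I)\le T^{1/4}u'$. Hence $t_*\in[1,T-1]$ and $|\dot U(t_*)|\le T^{-1/4}\le1/u'$. Proposition~\ref{p3} gives $V_T\ge u'-(u')^{-3/2}\ge u-u^{-3/2}$. This proves (\ref{A}).

On the event in (\ref{B}), all margins satisfy $\delta_k\ge\delta_*=u^{-5/2}$. By Proposition~\ref{p2}, condition (\ref{sum}) must fail. For $\delta\ge0$, the bound (\ref{rice}) gives
\[
\PP(\delta_k\le\delta)\le2p\bigl((1-\delta)u\bigr)\le2p(u)\,e^{\delta u^2/\sigma^2}.
\]
Put $Y_k=c_1\nu(\delta_k)_+^{2/3}$. We have $u^2/\sigma^2\le c_1\nu/2$, $\delta_k\le1$, and $\delta\le\delta^{2/3}$ on $[0,1]$. Therefore $\PP(Y_k\le Y)\le2p(u)e^{Y/2}$ for all $Y\ge0$. With $Y_*=c_1\nu\delta_*^{2/3}=c_1u^{1/3}/\Omega$, it follows that
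\[
\EE\bigl[e^{-Y_k};\,Y_k\ge Y_*\bigr]\le\int_{Y_*}^\infty e^{-Y}\PP(Y_k\le Y)\,dY\le4p(u)e^{-Y_*/2}.
\]
Sum over the $O(T)$ windows and apply Markov's inequality. The probability that all $\delta_k\ge\delta_*$ and (\ref{sum}) fails is at most $CTp(u)u^5e^{-Y_*/2}$. This proves (\ref{B}).
\end{proof}

The second part shows why uniformity near the separatrix was needed. Gusts that miss the level $u$ by a relative amount $\delta$ can outnumber those that reach it by a factor $e^{\delta u^2/\sigma^2}$. Each changes the action by at most $C\exp(-c_1\delta^{2/3}u^2/\Omega)$. When $\Omega\le c_0\sigma^2$, the second factor dominates for every $\delta$.

\subsection{Noise of arbitrary strength and bandwidth}

\begin{theorem}\label{th1}
There is an absolute $c_*>0$ such that the following holds for all $\varepsilon,\sigma,\Omega,R>0$. Put
\[
\Lambda=\Omega^{-1}\ln(1+\Omega/\sigma^2).
\]
With probability one, for all sufficiently large $T$, every tracer with $0<\pi|z_0|^2\le c_*\Lambda/\ln T$ is coherent up to time $T$. Moreover, with probability one,
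\begin{equation}
c_*\Lambda\le\liminf_{T\to\infty}S(T)\ln T\le\limsup_{T\to\infty}S(T)\ln T\le\frac{A_*}{2\sigma^2}.
\label{order}
\end{equation}
The same inequalities hold for $\EE S(T)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l3}(a) with $d=\Lambda/4$. Since $\ln(1+r)\le r/\sqrt{1+r}$ for $r\ge0$, the bound $B$ that it provides satisfies
\[
B^2=100\sigma^2(1+\Omega/\sigma^2)^{1/2}\ln T\le100\Lambda^{-1}\ln T .
\]
Proposition~\ref{p1} gives coherence, and hence the lower bound on $S(T)$, outside an event of probability $O(T^{-2})$. The Borel--Cantelli lemma along integer $T$ makes these statements almost sure.

For the upper bound take $u=(1-\gamma)\sigma\sqrt{2\ln T}$ with small $\gamma>0$. Then $Tp(u)\ge T^\gamma$. By (\ref{A}) and Lemma~\ref{l3}(b), $\PP(V_T<u-1)$ is bounded by a negative power of $T$. Apply the Borel--Cantelli lemma along $T=2^j$, use that $S$ is nonincreasing, and let $\gamma\to0$.

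Since $S\le\pi R^2$, the same probability bounds give the result for $\EE S(T)$.
\end{proof}

Thus a coherent cluster exists at every horizon, and the finite-time Lyapunov exponent on its boundary is $O(\ln T/T)$. The upper bound counts all the fluid that stays in the zone, including any islands detected by the map of \cite{BUP}. All such clusters together can exceed ours in area only by a bounded factor.

\subsection{Exact laws under a low-frequency noise}

Define the lifetime of a trapped area $a$ by $\mathcal T(a)=\sup\{T:S(T)\ge a\}$, and put
\[
u_T=\varepsilon+\sigma\sqrt{2\ln(\bar\omega T/2\pi)},\qquad \ell_T=\frac{\sigma}{\sqrt{2\ln T}},\qquad Z_T=\frac{V_T-u_T}{\ell_T}.
\]

\begin{theorem}\label{th2}
Let $\Omega\le c_0\sigma^2$. Then the following hold.

(i) With probability one, $S(T)\ln T\to A_*/2\sigma^2$ as $T\to\infty$.

(ii) The strongest gust determines the trapped area: $\bigl(S(T)M_T^2/A_*-1\bigr)\ln T\to0$ in probability.

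(iii) For every real $X$, $\PP(Z_T\le X)\to\exp(-e^{-X})$.

(iv) As $a\to0$, $\PP\bigl(\Gamma(a)\mathcal T(a)>\lambda\bigr)\to e^{-\lambda}$ for every $\lambda>0$, where
\[
\Gamma(a)=\frac{\bar\omega}{2\pi}\exp\left[-\frac{(\sqrt{A_*/a}-\varepsilon)^2}{2\sigma^2}\right].
\]
\end{theorem}

\begin{proof}
Take $u=(1+\gamma)\sigma\sqrt{2\ln T}$ with small $\gamma>0$. By (\ref{rice}) and (\ref{B}), $\PP(V_T>u)=O(T^{-\gamma})$. The Borel--Cantelli lemma along $T=2^j$ and monotonicity give the lower bound in (i). The upper bound is in (\ref{order}).

Now take $u=u_T+X\ell_T$. Uniformly for $|X|\le10\ln\ln T$,
\begin{equation}
\frac{\bar\omega T}{2\pi}p(u)=e^{-X+o(1)},\qquad u^{-3/2}=o(\ell_T).
\label{lev}
\end{equation}
By (\ref{llr}), $Z_T'=(M_T-u_T)/\ell_T$ has the limit law in (iii). For fixed $X$, the bound (\ref{rice}) on the two end intervals gives $\PP(M_T^-\le u\le M_T^+)\to0$. Lemma~\ref{l4} then shows that, for fixed $X<X'$,
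\[
\PP(Z_T\le X,\ Z_T'\ge X')+\PP(Z_T'\le X,\ Z_T\ge X')\to0 .
\]
The family $Z_T'$ is tight, so a finite grid of levels gives $Z_T-Z_T'\to0$ in probability. This proves (iii). It also proves (ii), because $\ell_T/u_T\sim1/(2\ln T)$.

For (iv) put $T=\lambda/\Gamma(a)$. Then $\sqrt{A_*/a}=u_T+(-\ln\lambda+o(1))\ell_T$. By (iii), $\PP(S(T)\ge a)\to e^{-\lambda}$. The claim follows because $S$ is monotone and this limit is continuous in $\lambda$.
\end{proof}

The limit in (i) does not depend on the mean current, the radius of the zone or the shape of the spectrum.

\section{Exit times of scattered tracers}

Consider now tracers brought into the zone by the current. The radial velocity at $Re^{i\varphi}$ is $U\sin\varphi$. Let $\tau(\varphi)$ be the time until the first exit of the tracer that enters there at $t=0$. The mean flux of tracers that stay longer than $t$ is
\[
Q(t)=\EE\int_0^{2\pi}\bigl(-U(0)\sin\varphi\bigr)_+\,\mathbf 1\{\tau(\varphi)>t\}\,R\,d\varphi .
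\]
The total flux is $Q(0)=2R\,\EE|U|$. The tail of the exit-time distribution, averaged over the noise, is $\mathcal P(t)=Q(t)/Q(0)$.

\begin{theorem}\label{th3}
For all parameters, $\int_T^\infty\mathcal P(t)\,dt$ is of exact order $1/\ln T$. The mean exit time is finite, and every moment of order greater than one is infinite. If $\Omega\le c_0\sigma^2$, then
\begin{equation}
\mathcal P(t)\sim\frac{A_*}{4R\sigma^2\,\EE|U|}\;\frac1{t\ln^2t},\qquad t\to\infty .
\label{tail}
\end{equation}
\end{theorem}

\begin{proof}
We first derive a relation of Kac's type, analogous to the one for volume-preserving maps \cite{Meiss}. The fluid that has stayed in the zone during $[-t,0]$ has mean area $\EE S(t)$, which tends to zero. So almost every tracer in the zone at time $0$ has a last entry time $-t$ and an entry angle $\varphi$.

By incompressibility, the area element in these coordinates is $R|U(-t)\sin\varphi|\,d\varphi\,dt$. The tracer is counted in $S(T)$ exactly when its total stay exceeds $t+T$. Stationarity gives
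\begin{equation}
\EE S(T)=\int_T^\infty Q(t)\,dt .
\label{kac}
\end{equation}
Theorem~\ref{th1} now gives the order $1/\ln T$. At $T=0$, Eq.~(\ref{kac}) gives the mean exit time $\pi R/(2\EE|U|)$. A finite moment of order greater than one would make (\ref{kac}) decay as a power of $T$, which is impossible.

Let $\Omega\le c_0\sigma^2$. To differentiate (\ref{kac}) we need the second term of $\EE S(T)$. Lemmas~\ref{l3}(b) and~\ref{l4}, with (\ref{rice}) and (\ref{lev}), give
\[
\PP(|Z_T|>X)\le Ce^{-X},\qquad 0\le X\le10\ln\ln T .
\]
Since $S\le\pi R^2$, the event $|Z_T|>10\ln\ln T$ contributes $O(\ln^{-10}T)$ to $\EE S(T)$. On its complement,
\[
S(T)=\frac{A_*}{(u_T+\ell_TZ_T)^2}=\frac{A_*}{u_T^2}-\frac{2A_*\ell_T}{u_T^3}Z_T+o(\ln^{-2}T)
\]
uniformly. The truncated variables $Z_T$ are uniformly integrable. By Theorem~\ref{th2}(iii), their mean tends to Euler's constant $\gamma_E$. Hence
\[
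\EE S(T)=\frac{A_*}{u_T^2}-\frac{A_*}{2\sigma^2}\,\frac{\gamma_E+o(1)}{\ln^2T}.
\]

For fixed $\lambda>1$ we have $u_{\lambda T}-u_T\sim\ell_T\ln\lambda$. Subtracting the last formula at $\lambda T$ from the one at $T$ gives
\[
\int_T^{\lambda T}Q(t)\,dt=\frac{A_*}{2\sigma^2}\,\frac{\ln\lambda+o(1)}{\ln^2T}.
\]
Because $Q$ is nonincreasing, this integral lies between $(\lambda-1)TQ(\lambda T)$ and $(\lambda-1)TQ(T)$. Letting $T\to\infty$ and then $\lambda\to1$ gives $t\ln^2t\,Q(t)\to A_*/2\sigma^2$, which is (\ref{tail}).
\end{proof}

\section{Conclusion}

Coherent clusters in the current-eddy model obey a definite law of size and lifetime. Under band-limited Gaussian noise of any strength, an area of order $1/\ln T$ remains coherent up to time $T$, and no area of larger order remains near the eddy. Exit times consequently have no finite moment of order greater than one. For $\Omega\le c_0\sigma^2$, the loss of fluid is governed by the record gusts of the current. This gives the exact constant, the Gumbel fluctuations, the lifetime distribution with its prefactor, and the tail (\ref{tail}).

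The results concern an ideal point vortex without molecular diffusion. The constant $c_0$ is absolute, but we have not evaluated it. The simulations of \cite{BUP} have $\Omega/\sigma^2\gg1$. In that regime we have proved Theorem~\ref{th1} and the first part of Theorem~\ref{th3}, but not the exact laws. The two constants in (\ref{order}) are then far apart. Finding the true constant there requires sharp estimates of the exponentially small diffusion of the action, and remains open.

\end{document}
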